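\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\pgd}{\underline{\operatorname{gd}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

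\title[The virtually cyclic and virtually abelian dimensions of $\Out(F_n)$]{The virtually cyclic and virtually abelian dimensions of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20J05, 20E36, 20F65, 55R35}

\begin{document}

\begin{abstract}
We prove that the least dimension of a classifying space of $\Out(F_n)$ for the family of virtually cyclic subgroups is $2n-2$. For the family of virtually abelian subgroups of rank at most $k$, where $k\le 2n-4$, it is $2n-3+k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Out(F_n)$ be the outer automorphism group of a free group of rank $n\ge 2$. Given a group $G$ and a family $\cF$ of subgroups, a model for $E_{\cF}G$ is a $G$-CW-complex in which the members of $\cF$ have contractible fixed sets and all other subgroups have empty fixed sets. We write $\gd_k(G)$ for the least dimension of such a model when $\cF$ is the family $\cA_k$ of subgroups that are virtually $\Z^j$ for some $j\le k$. Thus $\gd_0(G)$ is the proper geometric dimension $\pgd(G)$. The number $\gd_1(G)$ is the {\em virtually cyclic dimension}, the least dimension of the space that appears in the Farrell--Jones conjecture.

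The spine of Outer space gives $\pgd(\Out(F_n))=\vcd(\Out(F_n))=2n-3$, see \cite{CV,KV}. L\"uck \cite{luck09} asked for which groups one has $\gd_1(G)\le \pgd(G)+1$. The inequality holds for hyperbolic groups and for virtually polycyclic groups \cite{LW}, but it fails in general \cite{DP}. Nucinkis and Petrosyan \cite{NP} proved it for mapping class groups, and Jim\'enez Rolland, Le\'on \'Alvarez and S\'anchez Salda\~na \cite{JLS} extended their bound to the families $\cA_k$.

Less is known about $\Out(F_n)$. Guerch, Hughes and S\'anchez Salda\~na \cite{GHS} showed that the torsion-free congruence subgroup $\IA_n(3)$ has virtually cyclic dimension $2n-2$, and deduced that $\gd_1(\Out(F_n))$ is finite. The general estimate for a finite extension multiplies the dimension by the index, so this leaves L\"uck's question open for $\Out(F_n)$. We answer it, and treat all the families $\cA_k$ at the same time:

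\begin{theorem}\label{main}
For every $n\ge 2$ we have $\gd_1(\Out(F_n))=2n-2$. Moreover, for every $k\ge 0$,
$$\gd_k(\Out(F_n))\le 2n-3+k,$$
with equality if $k\le 2n-4$.
\end{theorem}

The strategy resembles the computation of the proper geometric dimension of the mapping class group by Aramayona and Mart\'inez-P\'erez \cite{AMP}. They reduce that problem to one inequality for each finite subgroup $H$: the dimension of the Weyl group $WH=N(H)/H$, plus the length of a longest chain of subgroups of $H$, is at most $\vcd(G)$. We work with commensurability classes of abelian subgroups, where the rank plays the role of the length. The inequality to be proved is then
\begin{equation}\label{E:key}
\pgd(WA)+\rk(A)\le \vcd(\Out(F_n))
\end{equation}
for every abelian subgroup $A\le \IA_n(3)$. The reduction to \eqref{E:key} is Theorem \ref{criterion}. As in \cite{NP,JLS}, it uses a construction of L\"uck and Weiermann \cite{LW}.

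The main work is the proof of \eqref{E:key}. Since $\pgd$ can grow under finite extensions, we cannot replace $WA$ by a subgroup of finite index. Instead we find a proper free factor system that is invariant under the whole normalizer of $A$, and argue by induction on $n$. The same inequality gives:

\begin{corollary}\label{cor:aut}
For all $n\ge 2$ and $k\ge 0$ we have $\gd_k(\Aut(F_n))\le 2n-2+k$, with equality if $k\le 2n-3$.
\end{corollary}

\begin{remark}
For $k\ge 2n-3$, the family $\cA_k$ consists of all virtually solvable subgroups of $\Out(F_n)$. Theorem \ref{main} bounds the dimension for this family by $4n-6$. We do not determine its exact value for $n\ge 3$.
\end{remark}

\section{Preliminaries}

We write $F=F_n$, and identify $F$ with the subgroup of inner automorphisms in $\Aut(F)$.

\subsection{Abelian subgroups}

Let $\IA_n(3)$ be the kernel of the action of $\Out(F)$ on $H_1(F;\Z/3)$. A group has {\em unique roots} if $g^m=h^m$ with $m\ge 1$ implies $g=h$. Such a group is torsion-free, and two of its elements commute as soon as they have nonzero powers that commute.

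\begin{theorem}\label{T:abelian}
\leavevmode
\begin{enumerate}
\item {\rm (Bestvina--Feighn--Handel \cite{BFH04})} Every virtually solvable subgroup of $\Out(F)$ is finitely generated and virtually abelian.
\item {\rm (Guerch \cite{guerch})} The group $\IA_n(3)$ has unique roots.
\end{enumerate}
\end{theorem}

Let $A\le \IA_n(3)$ be abelian, and let $N(A)$ be its normalizer in $\Out(F)$. We record two consequences of the theorem. First, by uniqueness of roots, $N(A)=N(A^m)$ for all $m\ge 1$, where $A^m$ is the subgroup of $m$-th powers. Second, $N(A)\cap\IA_n(3)$ centralizes $A$. Indeed, if $g$ lies in this group then $\langle A,g\rangle$ is solvable, hence virtually abelian, hence abelian.

\subsection{Free splittings}

A {\em free factor system} is a possibly empty set $\cB=\{[B_1],\dots,[B_p]\}$ of conjugacy classes of nontrivial subgroups such that $F=B_1*\dots*B_p*F_r$. It is {\em proper} if $\cB\ne\{[F]\}$, and it {\em carries} the subgroups and elements that are conjugate into some $B_i$. We write $\cB\sqsubseteq\cB'$ if $\cB'$ carries every $B_i$. Chains for this order have bounded length, and any collection of subgroups is carried by a unique smallest free factor system \cite[Section 2.6]{BFH00}.

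Let $\Out(\cB)$ be the group whose elements consist of a permutation $\pi$ of the indices together with outer isomorphisms $B_i\to B_{\pi(i)}$. Restriction defines a homomorphism $\rho$ from the stabilizer of $\cB$ in $\Out(F)$ to $\Out(\cB)$.

A {\em free splitting} is a nontrivial minimal simplicial $F$-tree with trivial edge stabilizers, up to equivariant homeomorphism. We erase vertices of valence two, and call a vertex {\em free} if its stabilizer is trivial. The nontrivial vertex stabilizers of a free splitting $S$ form a proper free factor system $\cB(S)$. If $V\le\Out(F)$ fixes $S$, then the action of $F$ on $S$ extends uniquely to the preimage of $V$ in $\Aut(F)$. We tacitly subdivide any edges that this preimage inverts.

For a proper system $\cB$, the free splittings with $\cB(S)=\cB$ form a poset, where $S<S'$ if $S$ is a proper collapse of $S'$. Its geometric realization $L(\cB)$ is the spine of the relative Outer space, and is contractible \cite{CV,GLouter}.

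Suppose that $\cB(S)=\cB$, and let $h_i$ be the valence of the vertex of $F\backslash S$ with group $B_i$. The {\em twist group} $T(S)$ consists of the elements of $\ker\rho$ that fix $S$ and act trivially on the graph $F\backslash S$. By \cite[Propositions 2.2 and 3.1]{levitt05},
\begin{equation}\label{E:twist}
T(S)\cong\prod_{i=1}^p B_i^{h_i}/Z(B_i),
\end{equation}
where the centre $Z(B_i)$ is embedded diagonally. So $T(S)$ is the direct product of a free abelian group and of one nonabelian free group for each half-edge at a vertex with non-cyclic group. The stabilizer of $S$ normalizes $T(S)$, and permutes the nonabelian factors as it permutes the half-edges.

Let $q$ be the number of cyclic groups among the $B_i$, let $b_i$ be the rank of $B_i$, and put
$$t(S)=\sum_{i=1}^p h_i-q,\qquad f(\cB)=2n-3-\sum_{b_i\ge 2}(2b_i-3).$$
Then $T(S)$ is a direct product of $t(S)$ nontrivial free groups, some of which may be cyclic. We will use the following count; compare \cite{GLouter}.

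\begin{lemma}\label{L:count}
If $S_0<\dots<S_j$ is a simplex of $L(\cB)$, then $j+t(S_j)\le f(\cB)$.
\end{lemma}

\begin{proof}
Since $n=r+\sum b_i$, we have $f(\cB)=2r+3p-q-3$. The graph $F\backslash S_j$ has first Betti number $r$. If it has $u$ free vertices, then it has $r+p+u-1$ edges. Free vertices have valence at least three, so counting half-edges gives
$$u+\sum h_i\le 2r+2p-2.$$
A proper collapse inside $L(\cB)$ contracts a nonempty forest of the quotient graph and preserves the number of non-free vertices. Hence it lowers the number of free vertices. If $p\ge 1$ we get $j\le u$, and so $j+t(S_j)\le 2r+2p-q-2\le f(\cB)$. If $p=0$ we get $j\le u-1\le 2n-3$ and $t(S_j)=0$.
\end{proof}

\subsection{Laminations and growth}\label{S:lam}

Every $\phi\in\Out(F)$ has a finite set $\cL(\phi)$ of {\em attracting laminations}, which is natural under conjugation and unchanged by taking positive powers \cite[Section 3]{BFH00}. Each $\Lambda\in\cL(\phi)$ is the closure of a birecurrent line, called a {\em generic leaf}. A conjugacy class is {\em attracted} to $\Lambda$ under $\phi$ if, for some positive power of $\phi$, every finite segment of the generic leaf is crossed by the axes of all sufficiently high iterates of the class. We need three facts.

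\begin{itemize}
\item[(L1)] The generic leaf has a finite segment such that every conjugacy class whose axis crosses that segment is attracted to $\Lambda$ and grows exponentially under $\phi$ \cite[Section 3.1]{BFH00}.
\item[(L2)] There is a homomorphism from the stabilizer of $\Lambda$ to $\Z$ whose kernel consists of those $\psi$ with $\Lambda\notin\cL(\psi)\cup\cL(\psi^{-1})$ \cite[Corollary 3.3.1]{BFH00}.
\item[(L3)] If $A$ is abelian, then $\cL(A)=\bigcup_{\phi\in A}\cL(\phi)$ is finite \cite[Section 4]{FH}.
\end{itemize}

A proper free factor system is {\em sporadic} if it equals $\cB(S)$ for a free splitting $S$ with one orbit of edges. In that case $S$ is unique. The next statement combines Handel and Mosher's theorem on relatively fully irreducible elements with their description of the nonattracting subgroup system of a top stratum; see Theorem C and Part III, Section 1 of \cite{HM}.

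\begin{theorem}[Handel--Mosher]\label{T:HM}
Let $A\le\IA_n(3)$ be finitely generated, and let $\cM$ be a maximal $A$-invariant proper free factor system. If $\cM$ is not sporadic, then there are $\psi\in A$, $\Lambda\in\cL(\psi)$ and $c\in F$ such that:
\begin{enumerate}
\item the generic leaf of $\Lambda$ is not carried by $\cM$;
\item every conjugacy class that is not attracted to $\Lambda$ under $\psi$ is either carried by $\cM$ or represented by a power of $c$.
\end{enumerate}
\end{theorem}

A nontrivial subgroup $P\le F$ is {\em polynomial} for $\phi$ if some representative of a nonzero power of $\phi$ preserves $P$ and restricts to a polynomially growing automorphism of $P$. The conjugacy classes of elements of $P$ then grow polynomially under both $\phi$ and $\phi^{-1}$. By \cite[Proposition 1.4]{levitt09}, the maximal polynomial subgroups are finitely generated and malnormal, and they fall into finitely many conjugacy classes. The centralizer of $\phi$ permutes these classes.

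\subsection{Mapping tori}

If $\phi$ has infinite order, the preimage $M_\phi$ of $\langle\phi\rangle$ in $\Aut(F)$ is the mapping torus $F\rtimes\Z$.

\begin{theorem}[\cite{brinkmann,DL,ghosh}]\label{T:relhyp}
If $\phi$ grows exponentially, then $M_\phi$ is hyperbolic relative to a set $\cP$ of representatives of the conjugacy classes of the groups $N_{M_\phi}(P)\cong P\rtimes\Z$, where $P$ runs over the maximal polynomial subgroups of $\phi$.
\end{theorem}

Given a group $M$ and a set $\cP$ of subgroups, let $\Out(M;\cP^{(t)})$ be the group of outer automorphisms that agree on each member of $\cP$ with a conjugation.

\begin{theorem}[{Guirardel--Levitt \cite[Section 4]{GLrel}}]\label{T:GL}
Let $M$ be torsion-free, one-ended, and hyperbolic relative to a finite set $\cP$ of infinite, finitely generated, proper subgroups. Let $J$ be its canonical JSJ tree over cyclic and parabolic subgroups, relative to $\cP$. Then a subgroup of finite index in $\Out(M;\cP^{(t)})$ maps to a product of mapping class groups, one for each orbit of surface vertices of $J$, with kernel the group of twists of $J$.
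\end{theorem}

Here $J$ is minimal, and may be a point. The stabilizer of a surface vertex is the fundamental group of a compact hyperbolic surface, and the incident edge stabilizers are cyclic. The group of twists is a quotient of a finite direct product of subgroups of $M$, each of which centralizes an edge stabilizer.

\section{Preliminaries on classifying spaces for families}

Dimensions of classifying spaces do not increase on passing to subgroups. We also use the following standard principle; see \cite[Theorem 5.16]{luck05} and \cite[Section 5]{LW}.

\begin{lemma}\label{L:blowup}
Let $X$ be a $G$-CW-complex such that $X^H$ is contractible for every $H\in\cF$. Suppose that the stabilizer of each cell $\sigma$ has a classifying space of dimension at most $d-\dim\sigma$ for the restriction of $\cF$. Then $E_{\cF}G$ has a model of dimension at most $d$.
\end{lemma}

Indeed, $X\times E_\cF G$ is a model for $E_\cF G$, and one replaces the second factor over each orbit of cells by the smaller model. In particular, given a homomorphism $G\to Q$,
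\begin{equation}\label{E:ext}
\pgd(G)\le\pgd(Q)+\sup\{\pgd(U)\mid U\text{ is the preimage of a finite subgroup}\}.
\end{equation}

\begin{lemma}\label{L:basic}
Let $H$ be a group.
\begin{enumerate}
\item If $R$ is a finite normal subgroup, then $\pgd(H/R)\le\pgd(H)$.
\item The invariant $\pgd$ is subadditive under direct products, and $\pgd(H\wr\Sym(j))\le j\,\pgd(H)$.
\item If $H$ is virtually $\Z^s$, then $\pgd(H)=s$. If $H$ is virtually free, then $\pgd(H)\le 1$.
\item Suppose that $H$ has a normal subgroup of finite index $D_1\times\dots\times D_u\times Z$, where $Z$ is finitely generated abelian of rank $s$, and the $D_i$ are nonabelian free groups permuted by $H$. Then $\pgd(H)\le u+s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the fixed set of $R$ in a model for $H$. For (2), take a product of simplicial models and subdivide it. The groups in (3) act properly on $\mathbb R^s$ and on a tree, respectively; for the latter see \cite[Theorem IV.1.6]{DD}.

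In (4) the group $Z$ is normal in $H$, being the centre of a normal subgroup. By (3) and \eqref{E:ext}, we may assume that $Z=1$. The normalizer of $D_i$, taken modulo $\prod_{j\ne i}D_j$, is virtually free, so it acts properly on a tree. Choose one index $i$ in each $H$-orbit, and coinduce these actions to $H$. We obtain an action of $H$ on a product of $u$ trees in which $D_1\times\dots\times D_u$ acts freely. This product is CAT(0), so it is a classifying space for proper actions of $H$.
\end{proof}

\begin{definition}[Weyl group]
The {\em Weyl group} of a subgroup $A\le G$ is $WA=N_G(A)/A$.
\end{definition}

The following criterion is the counterpart of \cite[Theorem 3.3]{AMP} for the families $\cA_k$.

\begin{theorem}\label{criterion}
Let $G_0$ be a normal subgroup of finite index in $G$. Assume that $G_0$ has unique roots and that its abelian subgroups are finitely generated. If
$$\pgd(WA)+\rk(A)\le d$$
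for every abelian subgroup $A\le G_0$, then $\gd_k(G)\le d+k$ for all $k\ge 0$.
\end{theorem}

\begin{proof}
We use induction on $k$, for all groups at once. The case $k=0$ is the hypothesis for $A=1$. Let $k\ge 1$. A virtually $\Z^k$ group $V$ satisfies the hypotheses with $d=k$, by Lemma \ref{L:basic}(3). Hence, by induction,
\begin{equation}\label{E:cryst}
\gd_{k-1}(V)\le 2k-1.
\end{equation}

Given a virtually $\Z^k$ subgroup $V\le G$, let $A$ be the set of elements of $G_0$ that have a positive power in $V$. By uniqueness of roots, $A$ is an abelian group. It is finitely generated, so it is commensurable with $V$. As $A$ depends only on the commensurability class of $V$, its normalizer $N=N_G(A)$ is the commensurator of $V$.

Let $\cG$ be the family of subgroups of $N$ with finite image in $WA$. A classifying space for proper actions of $WA$ is a model $Z_A$ for $E_\cG N$, and we may take $\dim Z_A\le d-k$. Its cell stabilizers in $N$ are virtually $\Z^k$. By \eqref{E:cryst} and Lemma \ref{L:blowup}, there is a model $Y_A$ for $E_{\cG\cap\cA_{k-1}}N$ of dimension at most $d+k-1$. By induction there is also a model $X$ for $E_{\cA_{k-1}}G$ of dimension at most $d+k-1$.

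Let $A$ run over representatives of the conjugacy classes of the subgroups just constructed. The universal property of classifying spaces gives cellular $G$-maps
$$X\longleftarrow\coprod_A G\times_{N_G(A)}Y_A\longrightarrow\coprod_A G\times_{N_G(A)}Z_A.$$
Their double mapping cylinder $X'$ has dimension at most $d+k$, and its stabilizers lie in $\cA_k$. If $H\in\cA_{k-1}$, the right-hand map is a homotopy equivalence on $H$-fixed sets, so $(X')^H\simeq X^H$ is contractible. If $H$ has rank $k$, it has no fixed points in the first two spaces. In the third, it has fixed points in $gZ_A$ exactly when it is commensurable with $gAg^{-1}$. This happens for exactly one component, and there the fixed set is contractible. Thus $X'$ is a model for $E_{\cA_k}G$.
\end{proof}

\section{Proof of Theorem \ref{main}}

To apply Theorem \ref{criterion} we must control the normalizers of abelian subgroups. We begin with subgroups that fix a free splitting. Call a free splitting {\em $A$-periodic} if its $A$-orbit is finite.

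\begin{lemma}\label{L:elliptic}
Let $V\le\Out(F)$ be virtually abelian, with preimage $E\le\Aut(F)$. If $V$ fixes two free splittings $S$ and $S'$, then the stabilizer in $E$ of any edge of $S$ fixes a point of $S'$.
\end{lemma}

\begin{proof}
An edge of a free splitting determines a partition of $\partial F$ into two nonempty clopen sets: blow up the vertices to obtain a minimal free $F$-tree, and take the ends of the two half-trees. The attracting points of the elements that are hyperbolic in the splitting are dense in $\partial F$. So the partition does not depend on the blow-up, and is natural under automorphisms.

Let $g\in E$ fix an edge $e$ of $S$, and suppose that $g$ is hyperbolic in $S'$. Take an edge on its axis, and let $O\subset\partial F$ be the side of this edge with $gO\subset O$. The translates of the edge are distinct and lie along a line in the blow-up of $S'$. Hence, as $i\to\infty$, the sets $g^iO$ decrease to a point $\xi_+$, and the complements of the sets $g^{-i}O$ decrease to a point $\xi_-$. It follows that $g^ix\to\xi_+$ for all $x\ne\xi_-$. But both sides of $e$ are closed, infinite and $g$-invariant, so both contain $\xi_+$. This is a contradiction.

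The stabilizer of $e$ meets $F$ trivially, so it embeds in $V$ and is finitely generated. All its elements are elliptic in $S'$, and therefore it fixes a point.
\end{proof}

The next lemma is close to results of Guirardel and Horbez \cite{GH} on maximal invariant free splittings.

\begin{lemma}\label{L:canonical}
Let $A\le\Out(F)$ be abelian, and suppose that there is an $A$-periodic free splitting. Then the systems $\cB(S)$, for $A$-periodic $S$, have a least element $\cB_A$. In particular, $\cB_A$ is invariant under $N(A)$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be $A$-periodic, and let $E$ be the preimage of a subgroup of finite index in $A$ that fixes both. By Lemma \ref{L:elliptic} and \cite[Proposition 2.2]{GLjsj}, there is an $E$-tree that refines $S$, maps equivariantly to $S'$, and has the property that each edge stabilizer fixes an edge of $S$ or of $S'$. Its minimal $F$-subtree is an $A$-periodic free splitting $S''$ with $\cB(S'')\sqsubseteq\cB(S)$ and $\cB(S'')\sqsubseteq\cB(S')$. Since chains of free factor systems are finite, the lemma follows.
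\end{proof}

We also need a form of Nielsen realization. For finite groups of outer automorphisms of free products, such a result is due to Hensel and Kielak \cite{HK}.

\begin{lemma}\label{L:fixed}
Let $\cB$ be a nonempty proper free factor system, and let $V\le\Out(F)$ be a virtually abelian group preserving $\cB$. If a subgroup of finite index in $V$ fixes a vertex of $L(\cB)$, then $L(\cB)^V$ is nonempty and contractible.
\end{lemma}

\begin{proof}
Let $S$ be a vertex fixed by a subgroup of finite index, and let $E_0\le E$ be the preimages in $\Aut(F)$ of that subgroup and of $V$. The $E$-graph $E\times_{E_0}S$ is a finite disjoint union of $F$-trees, all of which belong to $L(\cB)$. Identify two of its vertices whenever they have the same nontrivial stabilizer in $F$. Since $\cB\ne\emptyset$, the result is a connected $E$-graph $Y$ containing $S$. The group $F$ acts freely on the edges of $Y$, with finitely many orbits.

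Choose an $F$-equivariant retraction $Y\to S$ sending vertices to vertices and edges to edge paths. Each edge $e$ of $S$ pulls back to a partition of the vertices of $Y$. The number of edges of $Y$ joining the two parts is bounded by a constant $\kappa$ independent of $e$, because $F$ acts freely on the edges of $S$.

By a theorem of Dicks and Dunwoody \cite[Theorem II.2.20]{DD}, there are an $E$-tree $R$ and an $E$-map from the vertices of $Y$ to those of $R$ with the following two properties. First, each edge of $R$ pulls back to a partition of the vertices of $Y$ whose parts are joined by a finite nonempty set of edges. Second, the Boolean ring generated by these parts contains every set of vertices that is joined to its complement by at most $\kappa$ edges.

An edge stabilizer of $R$ in $F$ preserves a finite nonempty set of edges of $Y$, so it is trivial. Each $B_i$ fixes a vertex of $Y$, and hence of $R$. Conversely, let $1\ne x\in F$ fix a vertex of $R$, and let $v$ be a vertex of $S$. As edge stabilizers are trivial, each edge of $R$ has the images of all but at most one of the points $x^iv$, $i\in\Z$, on the same side. So every set in the Boolean ring contains either finitely many or cofinitely many of these points. This would fail for the partition given by an edge on an axis of $x$ in $S$. Thus $x$ is elliptic in $S$. It follows that the minimal $F$-subtree of $R$ belongs to $L(\cB)$. It is $E$-invariant, so $V$ fixes it.

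Now let $S'$ and $S''$ be vertices of $L(\cB)$ fixed by $V$, and let $E_v$ be the stabilizer in $E$ of a vertex $v$ of $S'$. If $v$ is not free, then $E_v$ normalizes $E_v\cap F$, which fixes a unique point of $S''$. If $v$ is free, then it has finite valence, so a subgroup of finite index in $E_v$ fixes an edge and Lemma \ref{L:elliptic} applies. In both cases $E_v$ is elliptic in $S''$. By symmetry, $S'$ and $S''$ have the same elliptic subgroups in $E$. Therefore $L(\cB)^V$ is the spine of a single deformation space of $E$-trees, restricted to trees whose edge stabilizers meet $F$ trivially. Such a spine is contractible by \cite[Theorem 6.1 and Section 7]{GLdef}; see also Section 8 of that paper.
\end{proof}

We can now choose the free factor system on which the induction is based. Automorphisms of mapping tori, which appear at the end of the proof, are also used by Andrew, Guerch, Horbez and Wade \cite{AGHW} in their study of finiteness properties of centralizers.

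\begin{proposition}\label{cases}
Let $A\le\IA_n(3)$ be a nontrivial abelian group, and let $N=N(A)$. There is an $N$-invariant proper free factor system $\cB$ for which one of the following holds:
\begin{itemize}
\item[(i)] $\cB$ is nonempty, and a subgroup of finite index in $A$ fixes a vertex of $L(\cB)$.
\item[(ii)] The kernel of $\rho\colon N\to\Out(\cB)$ is finitely generated and virtually abelian.
\end{itemize}
\end{proposition}

\begin{proof}
If there is an $A$-periodic free splitting, take $\cB=\cB_A$. This system is nonempty, because $A$ is infinite and stabilizers in Outer space are finite. So (i) holds.

From now on we assume that there is no $A$-periodic free splitting. Then no $A$-invariant proper free factor system is sporadic, and Theorem \ref{T:HM} applies to every maximal one. In particular $\cL(A)\ne\emptyset$.

Call $\phi\in A$ {\em generic} if $\cL(A)\subset\cL(\phi)\cup\cL(\phi^{-1})$. By (L3), a subgroup of finite index in $A$ fixes each member of $\cL(A)$. On this subgroup the finitely many homomorphisms of (L2) are nontrivial, and any element outside their kernels is generic. Thus generic elements exist. They grow exponentially, and $N$ permutes them.

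\medskip

\noindent{\bf Claim 1.} If $\phi$ is generic, then no free splitting is $\langle\phi\rangle$-periodic.

\begin{proof}[Proof of Claim 1]
Otherwise Lemma \ref{L:canonical} gives a proper system $\cB_{\langle\phi\rangle}=\cB(S)$, where $S$ is fixed by a power of $\phi$. This system is $A$-invariant, since $A$ centralizes $\phi$. Choose a maximal $A$-invariant proper system $\cM\sqsupseteq\cB(S)$, and let $\Lambda$ be as in Theorem \ref{T:HM}. The generic leaf of $\Lambda$ is birecurrent and is not carried by $\cB(S)$, so it crosses infinitely many edges of $S$. By genericity and (L1), some conjugacy class is attracted to $\Lambda$ under $\phi$ or $\phi^{-1}$. The translation lengths in $S$ of its iterates are therefore unbounded. This is impossible, as a power of $\phi$ fixes $S$.
\end{proof}

Now fix a maximal $A$-invariant proper system $\cM$, and let $\psi$, $\Lambda$ and $c$ be as in Theorem \ref{T:HM}.

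\medskip

\noindent{\bf Claim 2.} If $\phi$ is generic, then $\cM$ carries every non-cyclic maximal polynomial subgroup $P$ of $\phi$.

\begin{proof}[Proof of Claim 2]
Since $\psi$ commutes with $\phi$, a power of $\psi$ preserves $[P]$. Suppose that some element of $P$ is attracted to $\Lambda$ under $\psi$. Then every finite segment of the generic leaf is crossed by the axis of an element of $P$. By genericity and (L1), some element of $P$ grows exponentially under $\phi$ or $\phi^{-1}$, a contradiction. Hence every element of $P$ is carried by $\cM$ or is conjugate to a power of $c$.

Let $P$ act on a tree in $L(\cM)$. If it has no fixed point then, as edge stabilizers are trivial and $P$ is not cyclic, it contains a free group of rank two that acts freely. All elements of this subgroup would be conjugate in $F$ to powers of $c$. This is absurd, since the powers of $c$ have boundedly many subwords of each length, whereas the cyclic words of a non-cyclic subgroup do not. So $P$ fixes a vertex.
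\end{proof}

Let $\cB$ be the smallest free factor system that carries all non-cyclic maximal polynomial subgroups of all generic elements. It is $N$-invariant, and it is proper by Claim 2. Let $K$ be the kernel of $\rho\colon N\to\Out(\cB)$. By Theorem \ref{T:abelian}, it remains to show that $K$ is virtually solvable.

Fix a generic $\phi$, put $M=M_\phi$, and let $\cP$ be as in Theorem \ref{T:relhyp}. Some subgroup $K_1$ of finite index in $K$ centralizes $\phi$ and fixes the conjugacy class of each maximal polynomial subgroup. Conjugation in $\Aut(F)$ defines a homomorphism $\theta\colon K_1\to\Out(M)$. Its kernel lies in $\langle\phi\rangle$, because $F$ has trivial centralizer in $\Aut(F)$.

Let $\Pi=P\rtimes\Z$ belong to $\cP$. It is its own normalizer in $M$, so $\theta$ induces a homomorphism $K_1\to\Out(\Pi)$. If $P$ is cyclic, the image preserves $P$ and acts trivially on $\Pi/P$, so it is solvable. If $P$ is not cyclic, then $\cB$ carries $P$, and each element of $K_1$ has a representative that is the identity on $P$. This representative acts trivially on $P$ and on $\Pi/P$. As $P$ has trivial centre, it acts trivially on $\Pi$. Consequently $K_1$ has a normal subgroup $K_2$ such that $K_1/K_2$ is solvable and $\theta(K_2)\le\Out(M;\cP^{(t)})$.

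We finish by showing that $\Out(M;\cP^{(t)})$ is virtually solvable. The group $M$ is torsion-free. It has the infinite, finitely generated normal subgroup $F$ of infinite index, so it is one-ended and is not the fundamental group of a hyperbolic surface. Let $J$ be the tree of Theorem \ref{T:GL}. If $J$ is a point, that theorem shows that $\Out(M;\cP^{(t)})$ is finite.

Suppose that $J$ is not a point. The normal subgroup $F$ is neither cyclic nor parabolic, so it does not act trivially on $J$. Hence it acts minimally, and with finite quotient. Therefore no edge stabilizer $M_e$ is contained in $F$. Moreover $M_e\cap F\ne 1$, since otherwise collapsing all edges outside the orbit of $e$ would give a $\phi$-invariant free splitting, contrary to Claim 1. It follows that $M_e$ is not cyclic, so $J$ has no surface vertex. It also follows that the centralizer of $M_e$ meets $F$ in a cyclic group, and so is solvable. Thus the group of twists of $J$ is solvable, and Theorem \ref{T:GL} completes the proof.
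\end{proof}

\begin{remark}
Both cases are needed. A group generated by a power of a Nielsen transvection falls under (i). A group generated by a fully irreducible element falls under (ii), with $\cB=\emptyset$.
\end{remark}

We now prove inequality \eqref{E:key}.

\begin{proposition}\label{key}
If $n\ge 2$, then for every abelian subgroup $A\le\IA_n(3)$,
$$\pgd(WA)+\rk(A)\le 2n-3.$$
\end{proposition}

\begin{proof}
We use induction on $n$; when $n=2$ the inductive hypothesis will not be needed. For $A=1$ the statement is given by the spine of Outer space \cite{CV,KV}. Assume that $A\ne 1$, put $N=N(A)$, and let $\cB=\{[B_1],\dots,[B_p]\}$ be as in Proposition \ref{cases}.

Replacing $A$ by $A^m$ changes neither $N$ nor the rank, and by Lemma \ref{L:basic}(1) it does not decrease $\pgd(WA)$. So we may assume that $A$ fixes each $[B_i]$ and, in case (i), that $A$ fixes a vertex of $L(\cB)$. Let $K$ be the kernel of $\rho\colon N\to\Out(\cB)$, and write
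$$\rk(A)=k_0+k_1,\qquad k_0=\rk(A\cap K),\qquad k_1=\rk(\rho(A)).$$
We will apply \eqref{E:ext} to the map $WA\to\rho(N)/\rho(A)$, whose kernel is $KA/A$. We first bound the preimages of finite subgroups.

\medskip

\noindent{\bf Claim.} If $U\le N$ contains $KA$ with finite index, then
\begin{equation}\label{E:fibre}
\pgd(U/A)\le f(\cB)-k_0.
\end{equation}

\begin{proof}[Proof of the claim]
We follow the two cases of Proposition \ref{cases}.

\medskip

\noindent{\bf CASE (i).} The group $U/A$ acts on $L(\cB)^A$, and its finite subgroups have contractible fixed sets by Lemma \ref{L:fixed}. Let $\sigma$ be a simplex of $L(\cB)^A$, with largest vertex $S$ and stabilizer $U_\sigma\le U$. By Lemmas \ref{L:count} and \ref{L:blowup}, it suffices to prove that
\begin{equation}\label{E:cell}
\pgd(U_\sigma/A)\le t(S)-k_0.
\end{equation}

Choose $m$ such that $A'=A^m$ acts trivially on $F\backslash S$, and let $C$ be the centralizer of $A'$ in $T(S)$. The group $A'$ normalizes the centre and each nonabelian factor of \eqref{E:twist}, so $C$ is the product of its intersections with these subgroups. Hence
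$$C=D_1\times\dots\times D_u\times Z,\qquad u+\rk(Z)\le t(S),$$
where the $D_i$ are nonabelian free groups and $Z$ is free abelian. The group $U_\sigma$ normalizes $T(S)$ and $A'$, so it normalizes $C$ and permutes the $D_i$.

By the definition of $T(S)$ we have $C\cap A'=K\cap A'$. This group has rank $k_0$, and it is central in $C$, so it lies in $Z$. Therefore
$$CA'/A'\cong D_1\times\dots\times D_u\times Z/(C\cap A').$$

Since $A\le U_\sigma$, the group $(K\cap U_\sigma)A'$ has finite index in $U_\sigma$. A subgroup of finite index in $K\cap U_\sigma$ acts trivially on $F\backslash S$ and centralizes $A$, and so lies in $C$. Thus $CA'/A'$ is a normal subgroup of finite index in $U_\sigma C/A'$. Lemma \ref{L:basic}(4) gives
$$\pgd(U_\sigma/A')\le\pgd(U_\sigma C/A')\le u+\rk(Z)-k_0\le t(S)-k_0.$$
Dividing by the finite normal subgroup $A/A'$, we obtain \eqref{E:cell}.

\medskip

\noindent{\bf CASE (ii).} Let $K_0\cong\Z^s$ have finite index in $K$. It acts on the contractible complex $L(\cB)$. The stabilizer of a simplex with largest vertex $S$ is virtually contained in $T(S)$, so it is free abelian of rank at most $t(S)$. Lemmas \ref{L:count} and \ref{L:blowup} give $s=\pgd(K_0)\le f(\cB)$. The group $U/A$ is virtually $\Z^{s-k_0}$, and \eqref{E:fibre} follows from Lemma \ref{L:basic}(3).
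\end{proof}

It remains to bound $\pgd(\rho(N)/\rho(A))$. Let $A_i$ be the image of $A$ in $\Out(B_i)$. It acts trivially on $H_1(B_i;\Z/3)$. So $A_i=1$ if $b_i=1$, and $A_i\le\IA_{b_i}(3)$ if $b_i\ge 2$. The group $\rho(N)$ normalizes $\widehat A=A_1\times\dots\times A_p$.

Let $Q$ be the Weyl group of $\widehat A$ in $\Out(\cB)$. It is a direct product of wreath products $WA_i\wr\Sym(j)$, one for each isomorphism type of pair $(B_i,A_i)$, where $j$ is the number of pairs of that type and $WA_i$ is formed in $\Out(B_i)$. If $b_i=1$ then $WA_i$ is finite. Since $\cB$ is proper, we have $b_i<n$ for all $i$. By induction and Lemma \ref{L:basic}(2),
$$\pgd(Q)\le\sum_{b_i\ge 2}\bigl(2b_i-3-\rk(A_i)\bigr)=2n-3-f(\cB)-\rk(\widehat A).$$
The kernel of $\rho(N)/\rho(A)\to Q$ is contained in $\widehat A/\rho(A)$, a finitely generated abelian group of rank $\rk(\widehat A)-k_1$. By \eqref{E:ext} and Lemma \ref{L:basic}(3),
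\begin{equation}\label{E:base}
\pgd\bigl(\rho(N)/\rho(A)\bigr)\le 2n-3-f(\cB)-k_1.
\end{equation}
Inserting \eqref{E:fibre} and \eqref{E:base} into \eqref{E:ext} gives $\pgd(WA)\le 2n-3-k_0-k_1$, as required.
\end{proof}

The results of the introduction now follow quickly.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{T:abelian} and Proposition \ref{key}, we may apply Theorem \ref{criterion} with $G_0=\IA_n(3)$ and $d=2n-3$. This gives the upper bound for all $k$.

Let $x_1,\dots,x_n$ be a basis of $F$. The automorphisms that fix $x_1$ and multiply the other generators on the left and right by powers of $x_1$ form a subgroup $\Z^{2n-2}\le\Aut(F)$. Its image in $\Out(F)$ is $\Z^{2n-3}$. By a theorem of Le\'on \'Alvarez \cite{leon}, $\gd_k(\Z^m)=m+k$ for $0\le k<m$. This gives equality for $k\le 2n-4$, and in particular for $k=1$ when $n\ge 3$. Finally, $\Out(F_2)$ contains $F_2$, and $\gd_1(F_2)=2$ by \cite{JPL}.
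\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aut}]
Let $G_0\le\Aut(F)$ be the preimage of $\IA_n(3)$. Fixing an additional generator embeds $G_0$ in $\IA_{n+1}(3)$. So $G_0$ has unique roots, and its abelian subgroups are finitely generated.

Let $A\le G_0$ be abelian, with normalizer $N$ in $\Aut(F)$ and image $\bar A$ in $\Out(F)$. Put $\varepsilon=\rk(A\cap F)\in\{0,1\}$. The kernel of $WA\to W\bar A$ is $(N\cap F)/(A\cap F)$. It is free if $\varepsilon=0$. It is finite if $\varepsilon=1$, because then $N\cap F$ is cyclic. By \eqref{E:ext}, Lemma \ref{L:basic}(3) and Proposition \ref{key},
$$\pgd(WA)\le\bigl(2n-3-\rk(A)+\varepsilon\bigr)+(1-\varepsilon)=2n-2-\rk(A).$$
Theorem \ref{criterion} gives the upper bound. The subgroup $\Z^{2n-2}$ gives equality for $k\le 2n-3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHW} N. Andrew, Y. Guerch, C. Horbez and R. D. Wade, Finiteness properties of centralisers in $\Out(F_N)$ and automorphisms of free-by-cyclic groups, arXiv:2611.04581.

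\bibitem{AMP} J. Aramayona and C. Mart\'inez-P\'erez, The proper geometric dimension of the mapping class group, {\em Algebr. Geom. Topol.} 14 (2014).

\bibitem{BFH00} M. Bestvina, M. Feighn and M. Handel, The Tits alternative for $\Out(F_n)$ I: Dynamics of exponentially-growing automorphisms, {\em Ann. of Math.} 151 (2000).

\bibitem{BFH04} M. Bestvina, M. Feighn and M. Handel, Solvable subgroups of $\Out(F_n)$ are virtually abelian, {\em Geom. Dedicata} 104 (2004).

\bibitem{brinkmann} P. Brinkmann, Hyperbolic automorphisms of free groups, {\em Geom. Funct. Anal.} 10 (2000).

\bibitem{CV} M. Culler and K. Vogtmann, Moduli of graphs and automorphisms of free groups, {\em Invent. Math.} 84 (1986).

\bibitem{DL} F. Dahmani and R. Li, Relative hyperbolicity for automorphisms of free products and free groups, {\em J. Topol. Anal.} 14 (2022).

\bibitem{DP} D. Degrijse and N. Petrosyan, Geometric dimension of groups for the family of virtually cyclic subgroups, {\em J. Topol.} 7 (2014).

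\bibitem{DD} W. Dicks and M. J. Dunwoody, {\em Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{FH} M. Feighn and M. Handel, Abelian subgroups of $\Out(F_n)$, {\em Geom. Topol.} 13 (2009).

\bibitem{ghosh} P. Ghosh, Relative hyperbolicity of free-by-cyclic extensions, {\em Compos. Math.} 159 (2023).

\bibitem{guerch} Y. Guerch, Roots of outer automorphisms of free groups and centralizers of abelian subgroups of $\Out(F_N)$, arXiv, 2022.

\bibitem{GHS} Y. Guerch, S. Hughes and L. J. S\'anchez Salda\~na, Centralisers and the virtually cyclic dimension of $\Out(F_N)$, arXiv, 2023.

\bibitem{GH} V. Guirardel and C. Horbez, Measure equivalence rigidity of $\Out(F_N)$, arXiv, 2021.

\bibitem{GLdef} V. Guirardel and G. Levitt, Deformation spaces of trees, {\em Groups Geom. Dyn.} 1 (2007).

\bibitem{GLouter} V. Guirardel and G. Levitt, The outer space of a free product, {\em Proc. Lond. Math. Soc.} 94 (2007).

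\bibitem{GLrel} V. Guirardel and G. Levitt, Splittings and automorphisms of relatively hyperbolic groups, {\em Groups Geom. Dyn.} 9 (2015).

\bibitem{GLjsj} V. Guirardel and G. Levitt, JSJ decompositions of groups, {\em Ast\'erisque} 395 (2017).

\bibitem{HM} M. Handel and L. Mosher, Subgroup decomposition in $\Out(F_n)$, {\em Mem. Amer. Math. Soc.} 264 (2020).

\bibitem{HK} S. Hensel and D. Kielak, Nielsen realization by gluing: limit groups and free products, {\em Michigan Math. J.} 67 (2018).

\bibitem{JLS} R. Jim\'enez Rolland, P. L. Le\'on \'Alvarez and L. J. S\'anchez Salda\~na, Commensurators of abelian subgroups and the virtually abelian dimension of mapping class groups, {\em J. Pure Appl. Algebra} 228 (2024).

\bibitem{JPL} D. Juan-Pineda and I. J. Leary, On classifying spaces for the family of virtually cyclic subgroups, {\em Contemp. Math.} 407 (2006).

\bibitem{KV} S. Krsti\'c and K. Vogtmann, Equivariant outer space and automorphisms of free-by-finite groups, {\em Comment. Math. Helv.} 68 (1993).

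\bibitem{leon} P. L. Le\'on \'Alvarez, Classifying spaces for families of abelian subgroups of braid groups, RAAGs and graphs of abelian groups, {\em Glasg. Math. J.} 66 (2024).

\bibitem{levitt05} G. Levitt, Automorphisms of hyperbolic groups and graphs of groups, {\em Geom. Dedicata} 114 (2005).

\bibitem{levitt09} G. Levitt, Counting growth types of automorphisms of free groups, {\em Geom. Funct. Anal.} 19 (2009).

\bibitem{luck05} W. L\"uck, Survey on classifying spaces for families of subgroups, in {\em Infinite groups: geometric, combinatorial and dynamical aspects}, Progr. Math. 248, Birkh\"auser, 2005.

\bibitem{luck09} W. L\"uck, On the classifying space of the family of virtually cyclic subgroups for CAT(0)-groups, {\em M\"unster J. Math.} 2 (2009).

\bibitem{LW} W. L\"uck and M. Weiermann, On the classifying space of the family of virtually cyclic subgroups, {\em Pure Appl. Math. Q.} 8 (2012).

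\bibitem{NP} B. Nucinkis and N. Petrosyan, Hierarchically cocompact classifying spaces for mapping class groups of surfaces, {\em Bull. Lond. Math. Soc.} 50 (2018).

\end{thebibliography}

\end{document}
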